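\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\Oc}{\Omega_{\mathrm{c}}}
\newcommand{\Kg}{K_{\mathrm{gen}}}

\begin{document}

\title{Groupoid Actions and Traces on Fractafolds with Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80; 22A22; 46L55; 37B10}

\begin{abstract}
We resolve the fractafold bundle of Ionescu and Kumjian into a locally compact bundle, which is defined for every non-degenerate iterated function system and coincides with theirs whenever theirs is locally compact. We prove that the $C^*$-algebra of the action groupoid is always primitive and, with no separation condition, that its densely defined lower semicontinuous traces correspond bijectively to the traces on the crossed product of an explicit subshift. We determine when a trace exists, when the algebra is AF embeddable and when it is simple. Every subshift, and hence every metrizable Choquet simplex, occurs.
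\end{abstract}

\maketitle

\section{Introduction}

Our aim is to describe all the traces on the $C^*$-algebra that encodes the symmetries of the blowups of a fractal, allowing the pieces of the fractal to overlap arbitrarily. Let $(F_1,\dots,F_N)$ be a non-degenerate iterated function system with invariant set $K$. Ionescu and Kumjian~\cite{IK} collected the blowups of $K$ introduced by Strichartz~\cite{Str} into a bundle $L$ on which the Renault--Deaconu groupoid $\cG$ of the full shift acts. They proved that $C^*(\cG*L)$ is primitive if every $F_i(K)$ is open in $K$, and they constructed one densely defined lower semicontinuous trace when the open set condition holds as well. The first hypothesis excludes the interval and the Sierpinski gasket. For Euclidean similarities the two together force the sets $F_i(K)$ to be disjoint.

We remove both hypotheses. The first turns out to be equivalent to local compactness of $L$, so the bundle has to be modified when it fails. We construct a canonical locally compact $\cG$-space $\hL$ over $L$, equal to $L$ whenever $L$ is locally compact, and prove that $A=C^*(\cG*\hL)$ is always primitive (Theorems~\ref{thm:bundle} and~\ref{thm:primitive}). The algebra $A$ can also be defined directly by operators on a generic orbit in $L$.

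Our main result, Theorem~\ref{thm:traces}, classifies the traces. A word $\omega$ of length $n$ determines a cell $F_\omega(K)$ of level $n$. Call $\omega$ \emph{exposed} if its cell is not covered by the other cells of that level, and let $\Sigma$ be the two-sided subshift of sequences all of whose subwords are exposed. We show that the densely defined lower semicontinuous traces on $A$ are in natural bijection with the bounded traces on $C(\Sigma)\rtimes\ZZ$. In particular, a nonzero trace exists if and only if for every $n$ some point of $K$ lies in exactly one cell of level $n$. A faithful trace exists if and only if every word is exposed, and then $A$ is the stabilized $C^*$-algebra of a lamplighter group (Theorem~\ref{thm:finite}). These results are new even when $L$ is locally compact, in which case $\Sigma$ is of finite type. In general $\Sigma$ can be any subshift, already for systems on the real line (Theorem~\ref{thm:realize}). We also characterize simplicity of $A$ and find all invariant measures on $L$ that are finite on compact sets.

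The space $\hL$ is cut out of a larger one modelled on Thomsen's extension of a locally injective surjection~\cite{Th,CT}, which generalizes the Krieger cover of a sofic shift. The larger space need not have a dense orbit (Example~\ref{ex:interval}), and passing to $\hL$ is analogous to passing to the Fischer cover. For general topological graphs, Schafhauser characterized finiteness in the compact case~\cite{Sch1}, and he and Christensen described traces in terms of invariant measures~\cite{Sch2,Ch}. Our task is to read these measures off the geometry of $K$. The condition that all words be exposed is Kigami's minimality condition for self-similar structures~\cite[Section~1.3]{Ki}. The bundle $L$ has also been used to study Koopman representations~\cite{DI}. Different algebras are attached to iterated function systems in~\cite{KW,Ko}, and the KMS states of those in~\cite{KW} were recently classified for overlapping systems with a finite Markov partition~\cite{MMS}.

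Section~\ref{sec:groupoids} contains what we need about Renault--Deaconu groupoids in general. We build $\hL$ in Section~\ref{sec:bundle} and study traces and invariant measures in Section~\ref{sec:traces}. Among the examples in the last section are a family whose traces change type at the Komornik--Loreti constant and a system on a Cantor set for which $C^*(\cG*L)$ is simple.

\section{Renault--Deaconu groupoids and traces}\label{sec:groupoids}

After fixing notation we prove two general statements. One produces actions of the groupoid of the full shift. The other confines the traces of a Renault--Deaconu algebra to the part of the space on which the dynamics is invertible.

If $S$ is a local homeomorphism of a Hausdorff space $Y$, then
\[
\cG(Y,S)=\{(y,m-n,z):m,n\ge0,\ S^my=S^nz\}
\]
with its usual topology is a Hausdorff \'etale groupoid with unit space $Y$. The words \emph{orbit} and \emph{invariant} refer to this groupoid, and the \emph{saturation} of a set is the union of the orbits that meet it. Saturations of open sets are open. When $Y$ is locally compact and second countable we write $C^*(Y,S)$ for the groupoid $C^*$-algebra, and we use the following standard facts. All traces are positive.
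\begin{itemize}
\item[(F1)] The groupoid is amenable. Thus its full and reduced algebras agree, and they are separable and nuclear~\cite{Re}.
\item[(F2)] Suppose that the groupoid is topologically principal, that is, the points with trivial isotropy are dense. Then every nonzero ideal meets $C_0(Y)$ nontrivially~\cite[Theorem~4.4]{Ex}, and the algebra is simple if and only if every orbit is dense~\cite{BCFS}.
\item[(F3)] If $Y'$ is closed and invariant, restriction gives a surjection $C^*(Y,S)\to C^*(Y',S)$ whose kernel is the ideal generated by $C_0(Y\setminus Y')$; see~\cite{Si}.
\item[(F4)] If $\Omega$ is a compact open set that meets every orbit and $S(\Omega)\subset\Omega$, then $q=1_\Omega$ is a full projection and $qC^*(Y,S)q=C^*(\Omega,S)$. As for any full unital corner, restriction is a bijection from the densely defined lower semicontinuous traces on $C^*(Y,S)$ onto the bounded traces on $C^*(\Omega,S)$; see~\cite{CZ}.
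\end{itemize}

Fix $N\ge2$ and put $W=\{1,\dots,N\}$. Let $W^*$ be the set of finite words, including the empty word $\epsilon$, and let $X$ be the space of infinite words $x=x_1x_2\cdots$. We write $x(n)=x_1\cdots x_n$, and $Z(\omega)$ for the set of $x\in X$ that begin with $\omega$. The left shift, on $X$ or on $W^\ZZ$, is denoted by $\sigma$, and $\cG=\cG(X,\sigma)$. We do not require the anchor map of a $\cG$-space to be open. The next lemma is a converse to~\cite[Theorem~2.2]{IK} for this groupoid.

\begin{Lemma}\label{lem:action}
Let $Y$ be a Hausdorff space and let $\rho:Y\to X$ and $S:Y\to Y$ be continuous maps with $\rho S=\sigma\rho$. Suppose that $S$ maps each $\rho^{-1}(Z(i))$, $i\in W$, homeomorphically onto $Y$, with inverse $S_i$. Put $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_m}$ for $\alpha\in W^m$. Then
\[
(x,m-n,\rho(z))\cdot z=S_{x(m)}S^nz,\qquad\text{where }\sigma^mx=\sigma^n\rho(z),
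\]
defines a continuous action of $\cG$ on $Y$, and the action groupoid $\cG*Y$ is isomorphic to $\cG(Y,S)$.
\end{Lemma}

\begin{proof}
The point $S_{x(m)}S^nz$ is the only $z'$ with $\rho(z')=x$ and $S^mz'=S^nz$. It follows that it does not change when $m$ and $n$ are increased by the same amount, that the axioms of an action hold, and that $(\gamma,z)\mapsto(\gamma\cdot z,m-n,z)$ is a bijective homomorphism $\cG*Y\to\cG(Y,S)$. For $\alpha,\beta\in W^*$ this homomorphism sends
\[
\big((\alpha\rho(z),|\alpha|-|\beta|,\beta\rho(z)),S_\beta z\big)\quad\text{to}\quad(S_\alpha z,|\alpha|-|\beta|,S_\beta z).
\]
As $z$ runs through $Y$, each expression parametrizes an open set homeomorphically, and these sets cover the two groupoids. Hence the homomorphism is a homeomorphism and the action is continuous.
\end{proof}

Let $S$ be a surjective local homeomorphism of a compact space $\Omega$. A \emph{branch point} is a point with more than one preimage. The \emph{core} $\Oc$ is the set of points whose orbit contains no branch point. The following theorem is in the spirit of~\cite{Sch1,Sch2}, and its assertion about finiteness is a special case of~\cite[Theorem~6.1]{Sch1}.

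\begin{Theorem}\label{thm:core}
Let $S$ be a surjective local homeomorphism of a totally disconnected compact metrizable space $\Omega$. Then $\Oc$ is closed and invariant, $S$ restricts to a homeomorphism of $\Oc$, and every bounded trace on $C^*(\Omega,S)$ factors through the restriction map
\[
\kappa:C^*(\Omega,S)\to C(\Oc)\rtimes\ZZ .
\]
If $C^*(\Omega,S)$ is finite, then $\Oc=\Omega$. If for some $n$ every point has at least two preimages under $S^n$, then the unit is properly infinite.
\end{Theorem}

\begin{proof}
Patching local inverses over a clopen partition gives a continuous section $\psi$ of $S$, and its range is clopen. The indicator function $v$ of $\{(\psi(z),1,z):z\in\Omega\}$ is an isometry with $1-vv^*=1_R$, where $R=\Omega\setminus\psi(\Omega)$. Since $S(R)$ is the set of branch points, $\Omega\setminus\Oc$ is the saturation of the open set $R$. So $\Oc$ is closed and invariant, and $S$ is bijective on it.

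An ideal intersects $C(\Omega)$ in $C_0(O)$ for an open invariant set $O$. By (F3), therefore, $\ker\kappa$ is the ideal generated by $1-vv^*$. If $\tau$ is a bounded trace, then $\{b:\tau(b^*b)=0\}$ is an ideal that contains $1-vv^*$, so $\tau$ factors through $\kappa$. If the algebra is finite, then $vv^*=1$ and $R$ is empty.

For the last assertion choose a continuous section $\psi_1$ of $S^n$. The map $S^n$ still sends the clopen set $\Omega\setminus\psi_1(\Omega)$ onto $\Omega$, so it has a continuous section $\psi_2$ with values in that set. The two sections give isometries with orthogonal ranges.
\end{proof}

\section{Groupoid actions on resolved fractafolds}\label{sec:bundle}

Here we construct the locally compact $\cG$-space $\hL$. The idea is to record, along with a point of a blowup, the list of cells that contain it, and to retain only the limits of lists that come from generic points. We then show that the resulting algebra is primitive and decide when it is simple.

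As in~\cite{IK}, let $(T,d)$ be a complete metric space and let $(F_1,\dots,F_N)$ be a \emph{non-degenerate} iterated function system. This means that each $F_i:T\to T$ is onto and that there are constants $0<r_i\le R_i<1$ with
\[
r_id(s,t)\le d(F_i(s),F_i(t))\le R_id(s,t)\qquad(s,t\in T).
\]
This is our only standing assumption. Let $K$ be the unique nonempty compact set with $K=\bigcup_iF_i(K)$; see~\cite{Hu}. For $\omega\in W^n$ put $F_\omega=F_{\omega_n}\circ\dots\circ F_{\omega_1}$, and call $K_\omega=F_\omega(K)$ a \emph{cell of level $n$}. Cells indexed by different words are counted as different, even if they are equal as sets. With this order of composition,
\[
K_{\alpha\beta}=F_\beta(K_\alpha),\qquad K_\beta=\bigcup_{i\in W}K_{i\beta}.
\]
The diameters of the cells tend to zero with the level.

The \emph{fractafold bundle} $L$ is the increasing union of the compact sets
\[
L_n=\{(x,t)\in X\times T:F_{x(n)}(t)\in K\},\qquad n\ge0,
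\]
with the inductive limit topology and the projection $\pi(x,t)=x$. Note that $L_0=X\times K$. The map $\ts(x,t)=(\sigma x,F_{x_1}(t))$ takes $L_{n+1}\cap\pi^{-1}(Z(i))$ homeomorphically onto $L_n$ for every $n$. So Lemma~\ref{lem:action} applies to $(L,\pi,\ts)$, and it gives the action of~\cite[Theorem~3.4]{IK}.

Let $\cP$ be the set of subsets of $W^*$, with the compact topology of $\{0,1\}^{W^*}$. For $P\in\cP$, $\omega\in W^*$ and $t\in T$ define
\[
P/\omega=\{\alpha:\alpha\omega\in P\},\qquad a(t)=\{\alpha:t\in K_\alpha\}.
\]
Since $F_i$ is injective, $a(F_i(t))/i=a(t)$. Consider the closed set
\[
E=\{(x,t,P_0,P_1,\dots)\in X\times T\times\cP^{\mathbb N}:P_n=P_{n+1}/x_{n+1}\text{ for all }n\ge0\}.
\]
For $e=(x,t,P_0,P_1,\dots)\in E$ put $\rho(e)=x$, $p(e)=(x,t)$ and
\[
Se=(\sigma x,F_{x_1}(t),P_1,P_2,\dots),\qquad S_ie=(ix,F_i^{-1}(t),P_0/i,P_0,P_1,\dots).
\]
By Lemma~\ref{lem:action}, $E$ is a $\cG$-space. The map
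\[
j:L\to E,\qquad j(x,t)=\big(x,t,a(t),a(F_{x(1)}(t)),a(F_{x(2)}(t)),\dots\big)
\]
is equivariant and satisfies $pj=\mathrm{id}$, but it is usually discontinuous.

The sets $E_n=\{e:\epsilon\in P_n\}=S^{-n}(E_0)$ are clopen, and $j^{-1}(E_n)=L_n$. Thus the sets
\[
M_n=\overline{j(L_n)}=\overline{j(L)}\cap E_n
\]
are compact, increase with $n$, and are open in their union $M$. It follows that $M$ is a second countable locally compact $\cG$-space and that $p:M\to L$ is continuous and equivariant. Every $e=(x,t,P_0,P_1,\dots)\in M$ has two further properties.
\begin{itemize}
\item[(P1)] If $\alpha\in P_n$, then $F_{x(n)}(t)\in K_\alpha$, every suffix of $\alpha$ lies in $P_n$, and $i\alpha\in P_n$ for some $i\in W$.
\item[(P2)] $S_\alpha S^ne\in M_0$ if and only if $\alpha\in P_n$.
\end{itemize}
Indeed, (P1) is a closed condition that holds on $j(L)$, and the first $\cP$-coordinate of $S_\alpha S^ne$ is $P_n/\alpha$. By (P1), $t$ is determined by the other coordinates of $e$. So each $M_n$ embeds in $X\times\cP^{\mathbb N}$ and is totally disconnected.

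Call $t\in K$ \emph{generic} if it is not in the boundary, relative to $K$, of any of the closed sets $K\cap F_\omega^{-1}(K_\alpha)$ with $\alpha,\omega\in W^*$. By Baire's theorem the set $\Kg$ of generic points is dense in $K$.

\begin{Lemma}\label{lem:generic}
Let $z\in X\times\Kg$. Then $j(z)$ is the only point of $M_0$ over $z$, and each neighborhood of $j(z)$ in $M_0$ contains $M_0\cap p^{-1}(O)$ for some neighborhood $O$ of $z$ in $L_0$.
\end{Lemma}

\begin{proof}
For $(x,t)\in L_0$ the condition $\alpha\in a(F_{x(n)}(t))$ says that $t\in K\cap F_{x(n)}^{-1}(K_\alpha)$. Its truth value is constant near $z$, so $j|_{L_0}$ is continuous at $z$. As $M_0=\overline{j(L_0)}$, the first assertion follows. If $O'$ is an open neighborhood of $j(z)$, then $p(M_0\setminus O')$ is a compact set that misses $z$, and we let $O$ be its complement.
\end{proof}

We define the \emph{resolved fractafold bundle} $\hL$ to be the closure in $M$ of the saturation of $j(X\times\Kg)$, and we put $\Omega=\hL\cap M_0$.

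\begin{Theorem}\label{thm:bundle}
The space $\hL$ is a second countable locally compact $\cG$-space, $\cG*\hL\cong\cG(\hL,S)$, and $p:\hL\to L$ is a continuous equivariant surjection. The set $\Omega$ is compact and open, meets every orbit, and satisfies $S(\Omega)=\Omega$. Among the closed invariant sets $Y\subset M$ with $p(Y\cap M_0)=L_0$, the smallest is $\hL$. Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] $p:\hL\to L$ is a homeomorphism;
\item[(b)] $L$ is locally compact;
\item[(c)] $K_i$ is open in $K$ for every $i\in W$.
\end{itemize}
\end{Theorem}

\begin{proof}
The set $\hL$ is closed in $M$, and it is invariant because $S$ and the $S_i$ are continuous. Lemma~\ref{lem:action} identifies the action groupoid. We have $S^n(M_n)\subset M_0$ and $M_0\subset M_1$, so $\Omega$ meets every orbit and $S(\Omega)\subset\Omega$. By (P1) and (P2), each $e\in\Omega$ has a preimage $S_ie$ in $\Omega$. The compact set $p(\Omega)$ contains $X\times\Kg$, so it equals $L_0$, and $p(\hL)=L$ by equivariance. Any $Y$ as in the statement contains $j(X\times\Kg)$ by Lemma~\ref{lem:generic}, and hence contains $\hL$.

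Clearly (a) implies (b). Assume (b). Then $L_0$ has an open neighborhood $O$ with compact closure. A compact subset of the inductive limit $L$ lies in some $L_m$, so $L_0\subset O\subset L_m$ for some $m$. Therefore
\[
L_0=\ts^m(L_0)\subset\ts^m(O)\subset L_0 .
\]
Since $\ts$ is an open map, $L_0$ is open. So is $\ts(Z(i)\times K)=X\times K_i$, which gives (c).

Assume (c). By induction on the level every cell is clopen in $K$, so $\Kg=K$. Lemma~\ref{lem:generic} gives $\Omega=j(L_0)$, and hence $\hL=j(L)$. Thus $p$ is a continuous bijection that maps the compact set $\hL\cap M_n$ onto $L_n$. Its inverse is continuous on every $L_n$, and therefore on $L$.
\end{proof}

For the rest of the paper we write
\[
A=C^*(\cG*\hL),\qquad q=1_\Omega,\qquad B=qAq=C^*(\Omega,S).
\]
The algebra $A$ is separable and nuclear, and it is the algebra $C^*(\cG*L)$ of~\cite{IK} whenever $L$ is locally compact.

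\begin{Lemma}\label{lem:word}
For every nonempty open set $O\subset\hL$ there is a word $u$ such that $O$ meets the orbit of every point of $\Omega\cap\rho^{-1}(Z(u))$.
\end{Lemma}

\begin{proof}
We may replace $O$ by its saturation, which contains a point of $j(X\times\Kg)$. By Lemma~\ref{lem:generic}, $O$ then contains $\Omega\cap p^{-1}(Z(\beta)\times O')$ for some word $\beta$ and some nonempty open subset $O'$ of $K$. Choose $\alpha$ with $K_\alpha\subset O'$ and let $u=\alpha\beta$. If $e\in\Omega$ and $\rho(e)\in Z(u)$, then $S^{|\alpha|}e$ is a point of $\Omega$ over $Z(\beta)\times K_\alpha$, so it lies in $O$.
\end{proof}

\begin{Theorem}\label{thm:primitive}
The groupoid $\cG*\hL$ is topologically principal and has a dense orbit, and $A$ is primitive.

More precisely, let $x\in X$ contain every finite word, let $t\in\Kg$, and let $\Gamma$ be the orbit of $(x,t)$ in $L$. On $\ell^2(\Gamma)$ define isometries by $V_i\delta_{(y,s)}=\delta_{(iy,F_i^{-1}(s))}$, put $V_\alpha=V_{\alpha_1}\cdots V_{\alpha_m}$, and let $Q$ be the projection onto $\ell^2(\Gamma\cap L_0)$. Then $A$ has a faithful irreducible representation onto the $C^*$-algebra generated by $\{V_\alpha V_\beta^*Q:\alpha,\beta\in W^*\}$.
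\end{Theorem}

\begin{proof}
Let $e=j(x,t)\in\Omega$. For each word $u$ there is an $n$ with $S^ne\in\Omega\cap\rho^{-1}(Z(u))$, so the orbit $j(\Gamma)$ of $e$ is dense by Lemma~\ref{lem:word}. Its points have trivial isotropy, because $x$ is not eventually periodic. We may therefore regard the regular representation at $e$ as acting on $\ell^2(\Gamma)$. It is injective on $C_0(\hL)$, and hence on $A$ by (F2). An operator that commutes with $C_0(\hL)$ is diagonal. If it commutes with all of $A$ it is scalar, since $\Gamma$ is a single orbit. So the representation is irreducible.

The operator $V_\alpha V_\beta^*Q$ represents the indicator function of the compact open bisection $\{(S_\alpha e',|\alpha|-|\beta|,S_\beta e'):S_\beta e'\in\Omega\}$. Let $A_1$ be the $C^*$-algebra generated by these operators. By (P2), the range projection of $V_\beta V_\alpha^*Q$ represents the indicator function of the set of points of $\hL$ over $Z(\beta)$ for which $\alpha\in P_{|\beta|}$. These functions separate points and have no common zero, so $A_1$ contains $C_0(\hL)$. Let $c=V_\alpha V_\beta^*$ and let $g$ be a generator of $A_1$. The Cuntz relations show that $cg\in A_1$, and also $cg^*=(cQ)g^*\in A_1$. Thus $cA_1\subset A_1$. Hence $A_1$ contains all $V_\alpha V_\beta^*f$ with $f\in C_c(\hL)$, and these span $C_c(\cG*\hL)$.
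\end{proof}

\begin{Lemma}\label{lem:stable}
If $K$ has more than one point, then $A\cong B\otimes\mathcal K$, where $\mathcal K$ denotes the compact operators on $\ell^2(\mathbb N)$.
\end{Lemma}

\begin{proof}
The indicator functions $q_n$ of the sets $S^{-n}(\Omega)=\hL\cap M_n$ form an increasing approximate unit, and $q_n$ is a sum of $N^n$ orthogonal projections equivalent to $q$. Choose $k$ and $\alpha,\beta\in W^k$ with $K_\alpha\cap K_\beta=\varnothing$. For $e\in\Omega$, at most one of $S_\alpha e$ and $S_\beta e$ lies in $\Omega$. Put $\psi(e)=S_\beta e$ if $S_\alpha e\in\Omega$, and $\psi(e)=S_\alpha e$ otherwise. For $l\ge0$ the map $(S_\alpha)^l\psi$ is a continuous section of $S^{(l+1)k}$ over $\Omega$ whose range misses $S^{-lk}(\Omega)$. So $q$ is equivalent to a subprojection of $q_{(l+1)k}-q_{lk}$ for every $l$. Consequently each $q_n$ is equivalent to a projection orthogonal to it, and every positive element of $A$ is a limit of elements $b^*b$ with $b^2=0$. A $\sigma$-unital $C^*$-algebra with this property is stable~\cite{HR}. Finally, $A\otimes\mathcal K\cong B\otimes\mathcal K$ by Brown's theorem on full corners~\cite{Br}.
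\end{proof}

\begin{Proposition}\label{prop:simple}
The algebra $A$ is simple if and only if for every word $u$ there is an $n$ such that
\begin{equation}\label{eq:simple}
K=\bigcup\{K_\omega:\omega\in W^n\text{ has $u$ as a subword}\}.
\end{equation}
In that case $A$ is purely infinite.
\end{Proposition}

\begin{proof}
Write $\Omega_u=\Omega\cap\rho^{-1}(Z(u))$. This is a nonempty open set. By (F2) and Lemma~\ref{lem:word}, $A$ is simple if and only if every $\Omega_u$ meets every orbit.

Suppose that~\eqref{eq:simple} holds. The condition that $P_0$ contain a word of length $n$ of the form $\alpha u\beta$ is closed and holds on $j(L_0)$. So it holds at every $e\in\Omega$, and then $S_{u\beta}e\in\Omega_u$ by (P1) and (P2).

Conversely, suppose that $\Omega_u$ meets every orbit. By compactness there is a $k$ such that the open sets $S^{-l}(S^m(\Omega_u))$ with $l,m\le k$ cover $\Omega$. Applying $S^{k+|u|}$, we find that the sets $S^i(\Omega_u)$ with $|u|\le i\le2k+|u|$ cover $\Omega$. Since $p(\Omega)=X\times K$, every $t\in K$ lies in a cell whose word begins with $u$ and has length at most $n=2k+|u|$. Extending this word on the left gives~\eqref{eq:simple}.

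If $S$ is injective on $\Omega$, then every accumulation point of $(S^ne)$, for $e\in\Omega$ with $\rho(e)=111\cdots$, has its whole $\cG(\Omega,S)$-orbit over $111\cdots$. That orbit is not dense in $\Omega$. So when $A$ is simple, $S|_\Omega$ is not injective. By~\cite{CT}, a simple algebra of a non-injective surjective local homeomorphism of a finite-dimensional compact metric space is purely infinite. Thus $B$, and with it $A$, is purely infinite.
\end{proof}

\section{Traces and invariant measures}\label{sec:traces}

The space $\Omega$ can be hard to describe, but its core is always a subshift determined by the cells. We prove this first and deduce the classification of traces. We then treat invariant measures on the original bundle $L$, and finish by showing that every subshift arises.

A word $\omega$ is \emph{exposed} if some point of $K_\omega$ lies in no other cell of level $|\omega|$. Subwords of exposed words are exposed. Indeed, if $K_\omega$ is covered by the other cells $K_{\omega'}$ of its level, then
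\[
K_{\alpha\omega\beta}\subset F_\beta(K_\omega)\subset\bigcup_{\omega'\ne\omega}K_{\omega'\beta}=\bigcup_{\omega'\ne\omega}\ \bigcup_{|\alpha'|=|\alpha|}K_{\alpha'\omega'\beta}.
\]
The \emph{exposed subshift} of the system is
\[
\Sigma=\{y\in W^\ZZ:\text{every finite subword of $y$ is exposed}\}.
\]
By compactness, $\Sigma$ is nonempty exactly when there are exposed words of every length.

For $y\in W^\ZZ$ let $t(y)$ be the unique point of $\bigcap_kK_{y_{-k}\cdots y_0}$, and let $P_n(y)$ be the set of finite suffixes of $\cdots y_{n-1}y_n$, including $\epsilon$. Then
\[
\theta(y)=\big(y_1y_2\cdots,t(y),P_0(y),P_1(y),\dots\big)
\]
defines a continuous injection $\theta:W^\ZZ\to E_0$ with $\theta\sigma=S\theta$. The map $h=p\theta$ sends $W^\ZZ$ onto $L_0$.

\begin{Lemma}\label{lem:sigma}
The core of $(\Omega,S)$ is $\theta(\Sigma)$.
\end{Lemma}

\begin{proof}
We first check that $\Oc=\Omega\cap\theta(W^\ZZ)$. Let $e=(x,t,P_0,P_1,\dots)\in\Oc$. Each $S^ne$ has exactly one preimage in $\Omega$ under each power of $S$. By (P2), $P_n$ has exactly one word of each length. By (P1), $P_0$ is then the set of suffixes of a left-infinite word $\cdots y_{-1}y_0$. Put $y_n=x_n$ for $n\ge1$. Since $P_0=P_n/x(n)$, we get $P_n=P_n(y)$, and (P1) gives $t=t(y)$. So $e=\theta(y)$. Conversely, if $\theta(y)\in\Omega$, then $\theta(\sigma y)\in\Omega$, and by (P2) the point $\theta(y)$ has exactly one preimage in $\Omega$, namely $\theta(\sigma^{-1}y)$. Hence $\Omega\cap\theta(W^\ZZ)$ is an invariant subset of $\Omega$ without branch points. This proves the equality, and it shows that $\theta^{-1}(\Omega)$ is invariant under $\sigma$ and $\sigma^{-1}$.

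It remains to prove that $\theta^{-1}(\Omega)=\Sigma$. Suppose that $\theta(y)\in\Omega$ and let $\omega$ be a subword of $y$ of length $n$. After shifting we may assume that $\omega=y_{-n+1}\cdots y_0$. The condition $P_0\cap W^n=\{\omega\}$ defines a neighborhood of $\theta(y)$, so it holds at some point $j(x,t)$. Then $K_\omega$ is the only cell of level $n$ that contains $t$, and $\omega$ is exposed.

Now let $y\in\Sigma$. Fix $n\ge1$ and put $\omega=y_{-n+1}\cdots y_n$. The set of $s\in K$ such that $F_\omega(s)$ lies in no cell of level $2n$ other than $K_\omega$ is open in $K$. It is nonempty because $\omega$ is exposed, so it contains a generic point $s$. Choose $x\in Z(\omega)$ and let
\[
e_n=S^nj(x,s)=(x',t',P'_0,P'_1,\dots)\in\Omega .
\]
Then $x'(n)=y_1\cdots y_n$ and $t'\in K_{y_{-n+1}\cdots y_0}$. The only word of length $2n$ in $P'_n=a(F_\omega(s))$ is $\omega$. By (P1), the words of length at most $2n$ in $P'_n$ are precisely the suffixes of $\omega$. For $0\le k\le n$ it follows that $P'_k=P'_n/(y_{k+1}\cdots y_n)$ and $P_k(y)$ contain the same words of length at most $n$. Therefore $e_n\to\theta(y)$, and $\theta(y)\in\Omega$.
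\end{proof}

We can now prove the main theorem. When $\Sigma$ is empty, $C(\Sigma)\rtimes\ZZ$ means the zero algebra.

\begin{Theorem}\label{thm:traces}
Let $(F_1,\dots,F_N)$ be any non-degenerate iterated function system, with exposed subshift $\Sigma$. There is a surjective homomorphism $\kappa:B\to C(\Sigma)\rtimes\ZZ$ such that the equation
\[
\tau|_B=\tau_0\circ\kappa
\]
defines an affine bijection between the densely defined lower semicontinuous traces $\tau$ on $A$ and the bounded traces $\tau_0$ on $C(\Sigma)\rtimes\ZZ$. Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] $A$ has a nonzero densely defined lower semicontinuous trace;
\item[(b)] for every $n$, some point of $K$ lies in exactly one cell of level $n$;
\item[(c)] the full projection $q$ is not properly infinite.
\end{itemize}
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:core} applies to $(\Omega,S)$, and by Lemma~\ref{lem:sigma} the map $\theta$ conjugates $(\Sigma,\sigma)$ to $(\Oc,S)$. Together with (F4) this proves the first assertion.

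Condition (b) says that $\Sigma$ is nonempty. A nonempty subshift carries an invariant probability measure, which gives a tracial state on the crossed product. So (a) and (b) are equivalent. If (a) holds, then $B$ has a tracial state, and (c) follows. Suppose that (b) fails for some $n$. Then $P_0\cap W^n$ has at least two elements at every point of $j(L_0)$, and hence at every point of $\Omega$. By (P2), every point of $\Omega$ has two preimages in $\Omega$ under $S^n$. So $q$ is properly infinite by Theorem~\ref{thm:core}.
\end{proof}

\begin{Theorem}\label{thm:finite}
The following are equivalent:
\begin{itemize}
\item[(a)] every word is exposed;
\item[(b)] $A\cong C^*((\ZZ/N\ZZ)\wr\ZZ)\otimes\mathcal K$;
\item[(c)] $A$ embeds in an AF algebra;
\item[(d)] $A$ has a faithful densely defined lower semicontinuous trace;
\item[(e)] the projection $q$ is finite.
\end{itemize}
\end{Theorem}

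\begin{proof}
Assume (a), so that $\Oc=\theta(W^\ZZ)$ and $p(\Oc)=L_0$. The saturation $Y$ of $\Oc$ in $\hL$ is closed, because its complement is the saturation of $\Omega\setminus\Oc$. Also $Y\cap M_0=\Oc$. By the minimality in Theorem~\ref{thm:bundle}, $Y=\hL$. Thus $\Omega=\Oc$ and $B\cong C(W^\ZZ)\rtimes\ZZ$. The Fourier transform identifies this crossed product with the $C^*$-algebra of the lamplighter group $(\ZZ/N\ZZ)\wr\ZZ$. Since the letters are exposed, $K$ has more than one point, and Lemma~\ref{lem:stable} gives (b).

By Pimsner's theorem~\cite{Pi}, the crossed product by a homeomorphism of a compact metric space is AF embeddable if every point is chain recurrent. The full shift has dense periodic points, so (b) implies (c). The canonical trace of an amenable group is faithful, so (b) implies (d). Each of (c) and (d) implies (e). Finally, (e) gives $\Omega=\theta(\Sigma)$ by Theorem~\ref{thm:core} and Lemma~\ref{lem:sigma}. As $\rho(\Omega)=X$, every word then occurs in $\Sigma$.
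\end{proof}

The \emph{open set condition} asks for a nonempty open set $O\subset T$ whose images $F_i(O)$ are disjoint subsets of $O$. The \emph{strong} open set condition asks in addition that $O\cap K\ne\varnothing$. The two are equivalent for similarities of Euclidean space~\cite{Schief}.

\begin{Corollary}\label{cor:sosc}
The conditions of Theorem~\ref{thm:finite} hold under the strong open set condition.
\end{Corollary}

\begin{proof}
Let $s\in O\cap K$, and let $\alpha\ne\omega$ be words of equal length. The open sets $F_\omega(O)$ and $F_\alpha(O)$ are disjoint, and $K\subset\overline O$. So $F_\omega(s)$ does not lie in $\overline{F_\alpha(O)}\supset K_\alpha$.
\end{proof}

We turn to the bundle $L$ itself, which need not be locally compact. Call a Borel measure $m$ on $L$ \emph{invariant} if $m(\ts(R))=m(R)$ for all $i\in W$ and all Borel sets $R\subset\pi^{-1}(Z(i))$. Equivalently, the range and the source of each Borel bisection of $\cG*L$ have the same measure. Put
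\[
\Delta=\bigcup_{i\ne k}K_i\cap K_k,\qquad U=\{y\in W^\ZZ:t(\sigma^ny)\notin\Delta\text{ for all }n\in\ZZ\}.
\]
The image under $h$ of the uniform Bernoulli measure is $\nu\times\mu$, where $\nu$ is the uniform Bernoulli measure on $X$ and $\mu$ is Hutchinson's measure on $K$ with equal weights. The measure constructed in~\cite[Proposition~3.11]{IK} is an invariant extension of $\nu\times\mu$.

\begin{Proposition}\label{prop:measures}
The equation $m|_{L_0}=h_*\lambda$ defines a bijection between the invariant measures $m$ on $L$ with $m(L_0)<\infty$ and the finite shift-invariant measures $\lambda$ concentrated on $U$. In particular, $\nu\times\mu$ extends to an invariant measure if and only if $\mu(\Delta)=0$.
\end{Proposition}

\begin{proof}
A point of $L_0$ has more than one $\ts$-preimage in $L_0$ exactly when it lies in $X\times\Delta$. So for $y\in U$ the orbit of $h(y)$ meets $L_0$ in $\{h(\sigma^ny):n\in\ZZ\}$, and $y$ is the only $h$-preimage of $h(y)$. It follows that $h$ is a Borel isomorphism of $U$ onto the set of points of $L_0$ whose orbit avoids $X\times\Delta$, and that it conjugates $\sigma$ to $\ts$.

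Let $m$ be invariant with $m(L_0)<\infty$. Then
\[
\sum_im(X\times K_i)=\sum_im(Z(i)\times K)=m(X\times K).
\]
The sets $K_i$ cover $K$, so $m(X\times\Delta)=0$. By invariance the saturation of $X\times\Delta$ is null. Hence $m|_{L_0}=h_*\lambda$ for a unique measure $\lambda$ on $U$, and $\lambda$ is shift-invariant. Writing $m_0=h_*\lambda$, we have
\begin{equation}\label{eq:extend}
m(R)=\sum_{\alpha\in W^n}m_0\big(\ts^n(R\cap\pi^{-1}(Z(\alpha)))\big)\qquad\text{for Borel sets }R\subset L_n.
\end{equation}
Thus $\lambda$ determines $m$.

Conversely, let $\lambda$ be given. Then $m_0=h_*\lambda$ satisfies $m_0(\ts(R))=m_0(R)$ for Borel sets $R\subset Z(i)\times K$, because $\ts(R)\cap h(U)=\ts(R\cap h(U))$. Let $m_n$ be the measure on $L_n$ defined by the right side of~\eqref{eq:extend}. The identity just noted shows that $m_{n+1}$ extends $m_n$, so $m(R)=\sup_nm_n(R\cap L_n)$ is a measure on $L$. It is invariant, since $m_{n+1}(R)=m_n(\ts(R))$ for $R\subset L_{n+1}\cap\pi^{-1}(Z(i))$. For the last assertion, the condition $\mu(\Delta)=0$ was shown above to be necessary, and it implies that the uniform Bernoulli measure is concentrated on $U$.
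\end{proof}

A point of $K$ has a \emph{unique address} if it lies in exactly one cell of each level. In the setting of~\cite{IK} our results take the following form.

\begin{Corollary}\label{cor:lc}
Suppose that $L$ is locally compact. Then $\Sigma=U$, and this subshift is of finite type. The algebra $C^*(\cG*L)$ has a nonzero densely defined lower semicontinuous trace if and only if some point of $K$ has a unique address. It has a faithful one if and only if the sets $K_i$ are pairwise disjoint.
\end{Corollary}

\begin{proof}
By Theorem~\ref{thm:bundle}, $p$ identifies $(\Omega,S)$ with $(L_0,\ts)$. The core is $h(\Sigma)$ by Lemma~\ref{lem:sigma}, and it is $h(U)$ by the preceding proof. Points of $h(U)$ have only one $h$-preimage, so $\Sigma=U$. Since $\Delta$ is clopen in $K$, the set $\{y:t(y)\in\Delta\}$ is clopen, and $U$ is of finite type. If $y\in U$, then $t(y)$ has a unique address. Conversely, a point with a unique address gives condition (b) of Theorem~\ref{thm:traces}. Finally, $U=W^\ZZ$ if and only if $\Delta$ is empty, and Theorem~\ref{thm:finite} applies.
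\end{proof}

Our last theorem shows that there are no further restrictions on the subshifts in Theorem~\ref{thm:traces} and Corollary~\ref{cor:lc}.

\begin{Theorem}\label{thm:realize}
Every two-sided subshift $\Lambda$ over a finite alphabet is the exposed subshift of a non-degenerate iterated function system on $\RR$. If $\Lambda$ is of finite type, the system can be chosen to consist of similarities and to have a locally compact bundle $L$.
\end{Theorem}

\begin{proof}
Let $I_0$ be the alphabet of $\Lambda$ and let $I=I_0\sqcup\{\#\}$. Choose increasing similarities $f_i$ of $\RR$, for $i\in I$, with a common ratio $r$, such that the intervals $f_i([0,1])$ are disjoint and lie in $(0,1)$. We identify their invariant set $K$ with the set of left-infinite words over $I$, so that $f_\omega(s)=s\omega$.

Suppose that we add finitely many bi-Lipschitz contractions $g_l$ of $\RR$ such that $H=\bigcup_lg_l(K)\subset K$. The enlarged system still has invariant set $K$. The new letters $l$ are not exposed, so every exposed word is a word over $I$. We claim that $\omega\in I^n$ is exposed if and only if there is an $s\in K$ with
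\begin{equation}\label{eq:hole}
s\omega_1\cdots\omega_k\notin H\qquad\text{for }k=1,\dots,n.
\end{equation}
Indeed, suppose that $s\omega$ lies in a cell $K_\alpha$ of level $n$ with $\alpha\ne\omega$, and let $k$ be the last index with $\alpha_k\ne\omega_k$. Cancelling the common suffix gives $s\omega_1\cdots\omega_k\in K_{\alpha_k}$. So $\alpha_k$ is a new letter, and~\eqref{eq:hole} fails. Conversely, if $s\omega_1\cdots\omega_k\in g_l(K)$, then $s\omega$ lies in a cell of level $n$ whose word has $l$ in position $k$. This proves the claim.

If $\Lambda$ is of finite type, describe it as a subset of $I^\ZZ$ by a finite list of nonempty forbidden words $w$, and let the maps $g_l$ be the similarities $f_w$. Then $H$ consists of the points that end in a forbidden word. By the claim, no exposed word contains a forbidden word, and every word of $\Lambda$ is exposed. So $\Sigma=\Lambda$. All cells are open in $K$, so $L$ is locally compact.

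In general, let $\mathcal L$ be the set of nonempty words that occur in $\Lambda$. The intervals $J_u=f_{\#u}([0,1])$, $u\in\mathcal L$, are pairwise disjoint, because none of the words $\#u$ is a suffix of another. Choose an increasing piecewise linear homeomorphism $\varphi$ of $[0,1]$, with three pieces, that agrees with $f_\#$ on the convex hull of $K$. Let $c\ge1$ be a Lipschitz constant for both $\varphi$ and $\varphi^{-1}$. Define $g:\RR\to\RR$ to be $f_{\#u}\circ\varphi\circ f_{\#u}^{-1}$ on each $J_u$ and the identity elsewhere. This is an increasing bijection that fixes the endpoints of every $J_u$. Given two points, cut the segment between them at the endpoints of the intervals $J_u$ that contain them, if there are any. This shows that $g$ and $g^{-1}$ are $c$-Lipschitz.

On $K$ we have $g(s\#u)=s\#\#u$ for $u\in\mathcal L$, and $g$ fixes all other points. Choose $m$ with $cr^m<1$, and let the maps $g_l$ be the contractions $g\circ f_w$, $w\in I^m$. Then $H=g(K)$, so
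\[
K\setminus H=\{si\#u:s\in K,\ i\in I_0,\ u\in\mathcal L\}.
\]
If $\omega\in\mathcal L$, any $s$ that ends in $i\#$ with $i\in I_0$ satisfies~\eqref{eq:hole}. Conversely, suppose that~\eqref{eq:hole} holds. Points outside $H$ end in a letter of $I_0$, so $\omega$ does not contain $\#$. The case $k=n$ then shows that $\omega$ is a suffix of a word in $\mathcal L$. Thus the nonempty exposed words are exactly those in $\mathcal L$, and $\Sigma=\Lambda$.
\end{proof}

\begin{Corollary}
Every nonempty metrizable Choquet simplex is affinely homeomorphic to the tracial state space of $B$ for some non-degenerate system on $\RR$, and so is a base for the cone of densely defined lower semicontinuous traces on $A$.
\end{Corollary}

\begin{proof}
By a theorem of Downarowicz~\cite{Do}, every such simplex is the simplex of invariant probability measures of an infinite minimal subshift $\Lambda$. The shift acts freely on $\Lambda$, so this is also the tracial state space of $C(\Lambda)\rtimes\ZZ$. Apply Theorems~\ref{thm:realize} and~\ref{thm:traces}.
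\end{proof}

\section{Examples}

The first example explains why we work with $\hL$ rather than $M$. The next two apply our theorems to overlapping self-similar sets. In the last two the bundle $L$ is locally compact, so they concern the algebra of~\cite{IK} itself.

\begin{Example}\label{ex:interval}
Let $F_0(t)=t/2$ and $F_1(t)=(t+1)/2$ on $\RR$, with alphabet $\{0,1\}$. Then $K=[0,1]$, and $L$ is not locally compact. By Corollary~\ref{cor:sosc}, $A\cong C^*((\ZZ/2\ZZ)\wr\ZZ)\otimes\mathcal K$. Likewise, the Sierpinski gasket and carpet give the lamplighter groups with $N=3$ and $N=8$. Under the strong open set condition, then, $A$ does not retain the topology of $K$.

For the interval the larger space $M$ has no dense orbit. Its clopen subset $\{e:0,1\in P_0\}$ is the closure of $j(X\times\{1/2\})$. As $j$ is continuous in the first variable, this subset equals $j(X\times\{1/2\})$ and is a Cantor set. The point $F_\alpha(1/2)$ is the midpoint of the dyadic interval $K_\alpha$, so it determines $\alpha$. Hence $\ts^m(x,1/2)=\ts^n(y,1/2)$ forces $x=y$, and each orbit meets the Cantor set at most once. Disjoint open subsets of it have disjoint saturations, so $C^*(M,S)$ is not primitive.
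\end{Example}

\begin{Example}
Let the $F_i$ be similarities of $\RR^d$ with ratios $r_i$, and define $s$ by $\sum_ir_i^s=1$. If a word $\omega\in W^n$ is not exposed, then $K$ is the invariant set of the maps $F_\alpha$ with $\alpha\in W^n\setminus\{\omega\}$, whose similarity dimension is less than $s$. So the conditions of Theorem~\ref{thm:finite} hold whenever $\dim_HK=s$. On the other hand, suppose that $F_\alpha=F_\beta$ for some $\alpha\ne\beta$. Comparing ratios shows that $\alpha$ and $\beta$ are not powers of one word. Hence $\alpha\beta$ and $\beta\alpha$ are different words of equal length with the same cell, and neither is exposed.

Now let $d=1$ and $\sum_ir_i\le1$. The exact overlaps conjecture asserts that $\dim_HK=s$ if the maps $F_\alpha$ are all distinct. Rapaport proved this for algebraic ratios~\cite{Ra}, and proofs for all ratios are given in the recent preprints~\cite{KK,OAI}. It follows that \emph{$A$ is AF embeddable if and only if $F_1,\dots,F_N$ freely generate a semigroup}. For non-algebraic ratios the ``if'' part relies on those preprints, which we use nowhere else.
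\end{Example}

\begin{Example}
Fix $1<b<2$ and let $F_0(t)=t/b$ and $F_1(t)=(t+1)/b$. Then
\[
K=\Big[0,\frac1{b-1}\Big],\qquad\Delta=\Big[\frac1b,\frac1{b(b-1)}\Big].
\]
The point $0$ has a unique address, so $A$ has a nonzero trace. A word whose cell lies in $\Delta$ is not exposed, so $q$ is infinite. Let $b_*=1.787\ldots$ be the Komornik--Loreti constant. Glendinning and Sidorov~\cite{GS} proved that the set of points with a unique address is countable if $b<b_*$ and has positive Hausdorff dimension if $b>b_*$. We deduce that \emph{for $b<b_*$ every extreme tracial state of $B$ factors through a matrix algebra, while for $b>b_*$ some tracial state of $B$ generates a factor of type $\mathrm{II}_1$}.

Let $b<b_*$ and $y\in\Sigma$, and put $t_k=t(\sigma^{-k}y)$ for $k\ge0$. No $t_k$ is interior to $\Delta$, since otherwise some subword of $y$ would have its cell in $\Delta$. So $t_0$ has a unique address or lies in $\bigcup_\omega F_\omega(\partial\Delta)$, which leaves countably many possibilities. The point $t_k$ determines $y_{-k}$ and $t_{k+1}$ unless $t_k\in\partial\Delta$. In that case one of the two choices makes $t_{k+1}$ an endpoint of $K$, after which everything is determined. Thus only countably many left-infinite words occur in $\Sigma$. By Poincar\'e recurrence, every ergodic measure on $\Sigma$ lives on a periodic orbit. An extreme tracial state of $C(\Sigma)\rtimes\ZZ$ restricts to an ergodic measure. It therefore factors through $M_n(C(\mathbb T))$ for some $n$, and hence through $M_n(\mathbb C)$.

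Let $b>b_*$. The exposed cells of level $n$ cover the points with a unique address, so their number grows exponentially. By compactness, for each $k$ there is an $m$ such that the middle block of length $k$ of any exposed word of length $k+2m$ occurs in $\Sigma$. It follows that the entropy of $\Sigma$ is at least this rate of growth. So $\Sigma$ carries a nonatomic ergodic measure, and the corresponding trace generates a $\mathrm{II}_1$ factor.
\end{Example}

\begin{Example}
On $\RR^2$ consider the invertible linear contractions
\[
F_1(s,t)=\tfrac12(s+t,t),\qquad F_2(s,t)=\tfrac12(s,s+t).
\]
The open set condition holds, with $O$ the part of the open unit disc where $s,t>0$. But $K=\{0\}$, so $L\cong X$ and $C^*(\cG*L)$ is the Cuntz algebra $\mathcal O_2$, which has no nonzero bounded trace. Thus the word ``strong'' cannot be dropped from Corollary~\ref{cor:sosc}. For the same reason, the open set condition in~\cite[Proposition~3.11 and Corollary~3.12]{IK} should be read in its strong form, or for Euclidean similarities as in~\cite{Hu}.
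\end{Example}

\begin{Example}
It is shown in~\cite[Example~4.2]{IK} that $\cG*L$ need not be minimal. With enough overlap it can be minimal even when $K$ is infinite. Let $T=\mathbb Q_2$ be the field of $2$-adic numbers and let $c=\sum_{k\ge1}2^{k^2}$. Consider the four similarities
\[
t\mapsto2t,\qquad t\mapsto2t+1,\qquad t\mapsto2t+c,\qquad t\mapsto2t+c+1.
\]
The invariant set is the ring $\ZZ_2$ of $2$-adic integers. The cells are open, so $L$ is locally compact.

We verify~\eqref{eq:simple} for a word $u$ of length $l$. Write $K_u=w+2^l\ZZ_2$ with $0\le w<2^l$. Choose $k$ so large that $2k\ge l$ and $n=k^2+1\ge l+2$. The cells $K_{u\omega}$ with $|\omega|=n$ are the sets
\[
mc+m'+2^nw+2^{n+l}\ZZ_2,\qquad0\le m,m'<2^n.
\]
Modulo $2^{n+l}$, the number $c$ is congruent to an integer $c'$ with $2^{n-1}\le c'<2^n$. Let $t\in\ZZ_2$. As $m$ runs from $0$ to $2^{l+1}<2^n$, the residues $t-mc'$ travel all the way around $\ZZ/2^{n+l}\ZZ$ in steps shorter than $2^n$. So one of them has the form $2^nw+m'$ with $0\le m'<2^n$. Hence the cells $K_{u\omega}$ cover $K$, and by Proposition~\ref{prop:simple} the algebra $C^*(\cG*L)$ is simple and purely infinite.
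\end{Example}

\end{document}
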